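\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\delbar}{\bar{\partial}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{When is there a Morse theory on $\Omega\Ham(M,\omega)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev showed that the positive Hofer length on $\Omega\Ham(M,\omega)$ behaves
``virtually'' like a perfect Morse--Bott function with circle actions as critical
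points. We prove that, among closed manifolds with a Hamiltonian circle action,
this describes the actual topology of the sublevel sets for the two-sphere and for
no other. For $S^2$, every sublevel set is weakly equivalent to the corresponding
sublevel set in $\Omega SO(3)$. In dimension at least four, the rational homology
of the sublevel sets changes in infinitely many degrees at each level of a dense
subset of a half-line, although these levels contain no critical point. The
changes are caused by holomorphic multisections. On $S^2\times S^2$ one
multisection determines the exact length of a homotopy class of loops, and this
length is not a critical value.
\end{abstract}
\maketitle

\section{Introduction}
A loop of Hamiltonian diffeomorphisms of a closed connected symplectic manifold
$(M,\omega)$ determines a fibration over $S^2$, and holomorphic sections of this
fibration bound the length of the loop from below. The relevant length is the
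positive Hofer length
\[
L^+(\gamma)=\int_0^1\max_M H_t\,dt,
\]
where $H_t$ is the generating function of $\gamma$ with zero mean.

Savelyev \cite{S1} used sections in families to show that $L^+$ behaves
``virtually'' as a perfect Morse--Bott function: cycles which look like unstable
manifolds of circle actions are homologically essential and cannot be pushed down.
In view of the analytic degeneracy of $L^+$, he did not expect a Morse theory in
the literal sense. Later results nevertheless agreed with what such a theory
predicts. The Morse index is the expected one \cite{KS,S2}, and local unstable
manifolds are essential under Floer theoretic hypotheses \cite{S3}. The space of
contractible loops with $L^+<c$ is contractible for surfaces of positive genus,
and for $S^2$ when $c$ is at most the area \cite{S4}.

In this paper we decide when the sublevel sets of $L^+$ really have the topology
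that Morse theory prescribes.

\subsection{Sublevel sets of $L^+$}
Let $\LL=\Omega\Ham(M,\omega)$ be the space of smooth loops based at the identity,
with the $C^\infty$ topology, and let $\LL_0$ be the component of the constant
loop. For $0<c\le\infty$ put
\[
\LL^c=\{L^+<c\},\qquad \LL_0^c=\LL_0\cap\LL^c .
\]
Since $L^+$ is not differentiable, we use a weak notion of critical point. It
includes all local minima and all geodesics in the sense of Ustilovsky \cite{U}.

\begin{definition}
A loop $\gamma$ is \emph{critical} if there is no smooth variation $\gamma^s$ in
$\LL$ and no $\delta>0$ such that $L^+(\gamma^s)\le L^+(\gamma)-\delta s$ for all
small $s>0$.
\end{definition}

The critical values on $\LL_0$ lie in $\omega(\pi_2(M))$, see Lemma
\ref{lem.critical}. For $\CP^n$ with lines of area $1$ they are integers. The
first statement of a Morse theory would be that nothing happens between critical
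values. Our main result shows that this fails.

\begin{theorem}\label{thm.main}
Let $\dim M=2n\ge4$. Let $A\in\pi_2(M)$ and an integer $d\ge2$ satisfy
\[
c:=\frac{\omega(A)}{d}>0,\qquad b:=c_1(A)-2d-n+2\ge1 .
\]
Then for every sufficiently small $\epsilon>0$ there is a map
\[
f:(D^{2b},\partial D^{2b})\to(\LL_0^{c+\epsilon},\LL_0^{c-\epsilon})
\]
whose class in $H_{2b}(\LL_0,\LL_0^c;\Q)$ is nonzero.
\end{theorem}

Thus the topology changes as if there were a critical point of index $2b$ and
length $\omega(A)/d$.

\begin{corollary}\label{cor.dense}
Let $\dim M\ge4$, and let $A\in\pi_2(M)$ have $\omega(A)>0$ and $c_1(A)>0$. Such a
class exists whenever $M$ has a nontrivial Hamiltonian circle action. If
$c>2\omega(A)/c_1(A)$ is a rational multiple of $\omega(A)$, then for every
$c'>c$ the homology
\[
H_*(\LL_0^{c'},\LL_0^c;\Q)
\]
is nonzero in infinitely many degrees. Apart from a discrete set of exceptions,
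these levels $c$ contain no critical point of $L^+|_{\LL_0}$. If $\omega$ and
$c_1$ are linearly independent on $\pi_2(M)$, the levels obtained by varying $A$
are dense in $(0,\infty)$.
\end{corollary}

In particular this applies to every coadjoint orbit of a compact group of
dimension at least four. When the homotopy type of $\Ham(M,\omega)$ is known, we
also find odd homology in the sublevel sets themselves.

\begin{corollary}\label{cor.odd}
\begin{enumerate}
\item Let $M=\CP^2$, with lines of area $1$. Then $H_1(\LL_0^c;\Q)\neq0$ for all
but at most one of the levels $c=(2k+1)/(3k+1)$, $k\ge1$.
\item Let $M=S^2\times S^2$, with factors of areas $1$ and $2$. Then
$H_3(\LL_0^c;\Q)$ is infinite dimensional for every rational $c>0$.
\end{enumerate}
\end{corollary}

In (1) the space $\LL_0$ is simply connected, and the constant loop is the only
critical point in $\LL_0^c$.

\subsection{The Hofer length spectrum}
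The same mechanism occurs in degree zero, where it affects the length of a
homotopy class.

\begin{theorem}\label{thm.spectrum}
Let $M=S^2\times S^2$, with factors of areas $1$ and $3/2$. There is a component
of $\LL$ on which $\inf L^+=11/36$, while every critical loop in this component
has $L^+\ge5/9$.
\end{theorem}

\subsection{A special case: $\Omega\Ham(S^2)$}
For the two-sphere the virtual picture is exactly right.

\begin{theorem}\label{thm.sphere}
Let $M=S^2$, with area $1$. For every $c>0$ the inclusion
\[
\LL^c\cap\Omega SO(3)\hookrightarrow\LL^c
\]
is a weak homotopy equivalence.
\end{theorem}

On $\Omega SO(3)$ the functional $L^+$ is the Riemannian length, scaled so that a
full turn has length $1/2$. The $j$-fold rotations form a critical two-sphere of
index $2j-2$. Hence, by Bott's theory \cite{Bo}, for $k/2<c\le(k+1)/2$ the space
$\LL^c$ is weakly equivalent to a complex with one $0$-cell and, for each
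$1\le j\le k$, two further cells of dimensions $2j-2$ and $2j$. Its integral
homology injects into that of $\LL$. Together with Corollary \ref{cor.dense} this
gives the answer to the question in the title.

\begin{corollary}
Suppose that $M$ has a nontrivial Hamiltonian circle action. The following are
equivalent.
\begin{enumerate}
\item There is a closed discrete set $\Sigma\subset\mathbb R$ such that
$\LL^c\hookrightarrow\LL^{c'}$ is a weak equivalence whenever $[c,c')$ is disjoint
from $\Sigma$.
\item $M=S^2$.
\end{enumerate}
\end{corollary}

\subsection{Methods and earlier work}
The translation of Hofer length into symplectic forms on fibrations is due to
Polterovich \cite{P}, see also McDuff \cite{M2}. The papers \cite{S1,S3,S4} count
sections. We count curves of degree $d\ge2$ over the base. We find an
\emph{isotropic} sphere in $S^2\times M$ which is a branched cover of the base,
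make it holomorphic, and then destroy it by deforming its normal bundle into Stein
affine bundles. This is a fibred, higher dimensional relative of the families of
Kronheimer \cite{Kr} and Seidel \cite{Se}. We detect it by relative family
Gromov--Witten invariants, as in Bu\c{s}e \cite{Bu}. The isotropic sphere comes
from Gromov's $h$-principle for immersions, which is where $\dim M\ge4$ enters.

The part of Theorem \ref{thm.sphere} concerning $\LL_0^c$ with $c\le1$ is
Savelyev's theorem \cite{S4}. Our proof combines his convexity argument with a
fibred version of the stratification of almost complex structures developed by
Abreu, McDuff, Granja and Kitchloo \cite{Ab,AM,M1,AGK}.

Our results leave the following open.

\begin{question}
Is $\LL_0^c$ contractible for $\CP^2$ when $c\le2/3$? Does Theorem
\ref{thm.sphere} hold for the two-sided Hofer length?
\end{question}

\section{Preliminaries and the invariants $\GW_{c,d}$}
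Our convention is $\omega(X_H,\cdot)=-dH$. The sets $\LL^c$ are open, so families
of loops may be taken smooth.

\subsection{Loops and fibred forms}
Let $B=\CP^1$, with its round area form $\sigma$ of area $1$. Away from the poles
$o$ and $\infty$ we use coordinates $(s,t)\in(0,1)\times\mathbb R/\Z$ with
$\sigma=ds\wedge dt$, and $s=0$ at $o$. We also write $\sigma$ for its pullbacks.

Let $\pi:X\to B$ be a smooth bundle with fibre $M$. A closed $2$-form $\Omega$ on
$X$ is \emph{fibred} if it is nondegenerate on the vertical bundle
$V=\ker d\pi$ and positive on the horizontal planes $V^{\Omega}$, oriented by
$\pi$. Write
\[
[\Omega]=u+c[\sigma],\qquad u^{n+1}=0 .
\]
We call $c$ the \emph{level} of $\Omega$. The \emph{coupling class} $u$ is
determined by its restriction to a fibre.

An almost complex structure $J$ on $X$ is \emph{fibred} if $\pi$ is
$J$-holomorphic. A closed form taming a fibred $J$ is fibred, because it induces
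the complex orientation on both $TX$ and $V$. Conversely, the fibred $J$ tamed by
a given fibred form are the sections of a bundle with contractible fibres. Indeed,
the off-diagonal part of $J$ in $V\oplus V^\Omega$ can be scaled to zero.

Suppose that $\Omega$ is fibred and that $X_o$ is identified symplectically with
$(M,\omega)$. Let $P_t:X_o\to X_\infty$ be parallel transport along the meridian
$t$. The \emph{holonomy} of $\Omega$ is the loop $P_t^{-1}P_0$.

In the other direction, let $\gamma\in\LL$ be generated by $H_t$. Form $X_\gamma$
by gluing $(s,t,\gamma_t(x))\in(B\setminus\infty)\times M$ to
$(s,t,x)\in(B\setminus o)\times M$. A \emph{standard form} for $\gamma$ is a form
given in the first chart by
\begin{equation}\label{eq.standard}
\omega+d(K\,dt)+\epsilon\sigma .
\end{equation}
Here $\epsilon>0$, $\partial_sK\ge0$, $K=0$ near $s=0$, and $K=a(t)-H_t$ near
$s=1$, for some function $a$. In the second chart this form equals
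$\omega+\epsilon\sigma$ near $\infty$. Its horizontal planes are spanned by
$\partial_s$ and $\partial_t-X_K$, on which it takes the value
$\partial_sK+\epsilon$. So it is fibred, with holonomy $\gamma$ and level
$\epsilon+\int a\,dt$.

The next lemma is a parametric version of the argument in \cite{P,M2}.

\begin{lemma}\label{lem.dictionary}
The following hold, also in compact smooth families.
\begin{enumerate}
\item If $L^+(\gamma)<c$, the standard forms for $\gamma$ of level $c$ form a
nonempty convex set.
\item The holonomy $\gamma$ of a fibred form of level $c$ lies in $\LL^c$. The
bundle and the form deform, through fibred forms of level $c$ with holonomy
$\gamma$, to a standard form for $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $K=\theta(s)(a(t)-H_t)$, where $a(t)>\max H_t$, $\int a\,dt<c$, and
$\theta$ is nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Convexity is
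clear.

For (2), choose $\epsilon>0$ such that $\Omega-\epsilon\sigma$ is still fibred.
Let $\Phi_r:B\to B$, $0\le r\le1$, be a rotationally symmetric homotopy starting
at the identity. We require that $\Phi_r$ fixes the poles and maps each meridian
monotonically to itself, and that $\Phi_1$ is constant near each pole. The forms
$\Phi_r^*(\Omega-\epsilon\sigma)+\epsilon\sigma$ on $\Phi_r^*X$ are fibred, of
level $c$ and with holonomy $\gamma$.

Trivialize $\Phi_1^*X$ over $B\setminus\infty$ by transport along meridians. Then
\[
\Phi_1^*(\Omega-\epsilon\sigma)=\omega+\alpha\wedge dt+R\,ds\wedge dt,
\]
where $\alpha$ is a family of $1$-forms on $M$, $R\ge0$, and both vanish near
$s=0$. Closedness gives $\partial_s\alpha=d_MR$. So the form equals
$\omega+d(K\,dt)$ with $K=\int_0^sR\,ds$. Near $s=1$ the horizontal lifts of the
circles are the orbits of $\gamma$. Hence $\gamma$ is Hamiltonian, and
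$K=a(t)-H_t$ there. We have reached the form \eqref{eq.standard}. Since $K\ge0$,
we get $L^+(\gamma)\le\int a\,dt=c-\epsilon$.
\end{proof}

\subsection{Critical loops}
The following is essentially contained in \cite{BP,LM}.

\begin{lemma}\label{lem.critical}
If $\gamma$ is critical, then $X_\gamma$ has a section $S$ with
$u(S)=-L^+(\gamma)$. In particular the critical values on $\LL_0$ lie in
$\omega(\pi_2(M))$.
\end{lemma}

\begin{proof}
Put $G_t=H_t\circ\gamma_t$ and $\bar G=\int_0^1G_t\,dt$. Let $\psi^s_t$ be the
time $s$ flow of the function $\int_0^t(\bar G-G_\tau)\,d\tau$, and put
$\gamma^s_t=\gamma_t\psi_t^s$. The generating function of $\gamma^s$, composed
with $\gamma_t$, is $(1-s)G_t+s\bar G+O(s^2)$. Therefore
\[
L^+(\gamma^s)\le(1-s)L^+(\gamma)+s\max\bar G+O(s^2).
\]
If $\gamma$ is critical then $\max\bar G=L^+(\gamma)$, so some point $x$ maximizes
every $G_t$. This point is fixed by $\gamma$. By \eqref{eq.standard}, the constant
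section through $x$ has $u=-\int H_t(x)\,dt=-L^+(\gamma)$. For
$\gamma\in\LL_0$ we have $X_\gamma\cong B\times M$ and $u=[\omega]$.
\end{proof}

\subsection{Counting multisections}
We use genus zero Gromov--Witten invariants of families \cite{FO,LT,LO,Bu}, in the
following form. Let $(X_p,\Omega_p)$ be a smooth family of closed symplectic
$(2n+2)$-manifolds over a compact oriented $2b$-manifold $P$. Fix a locally
constant set of nonzero classes in $H_2(X_p;\Z)$, of bounded area and with
$c_1=2-n-b$. Assume that they have nonpositive area for $p\in\partial P$.

For a family $J_p$ of tamed almost complex structures, consider the pairs
consisting of $p$ and an unmarked genus zero $J_p$-stable map in one of these
classes. They form a compact space of virtual dimension zero lying over the
interior of $P$. Its virtual count is a rational number, independent of $J_p$ and
invariant under bordisms of such data. If the space consists of embedded spheres
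which are regular for the family, the virtual count is their signed number.

Now let $f:(P,\partial P)\to(\LL,\LL^c)$ and $d\ge1$. Give the bundles $X_{f(p)}$
standard forms whose level is at most $c$ over $\partial P$. The classes $\beta$
with
\begin{equation}\label{eq.classes}
\pi_*\beta=d[B],\qquad u(\beta)=-cd,\qquad c_1(\beta)=2-n-b
\end{equation}
have area $d(c'-c)$ at level $c'$, so their count $\GW_{c,d}(f)$ is defined. By
Lemma \ref{lem.dictionary} it depends only on the oriented bordism class of $f$.
By the same lemma, it can be computed from any family of fibred forms with
holonomy $f$ and with level at most $c$ over $\partial P$.

Discs have no Pontryagin classes. So if an integral combination of discs vanishes
in $H_{2b}(\LL,\LL^c;\Q)$, then a multiple of it is null-bordant, and every
$\GW_{c,d}$ vanishes on it.

\section{Hofer geometry and multisections}
Until the end of the proof of Theorem \ref{thm.main} we fix $A,d,b,c$ as in its
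statement. Let $X=B\times M$, with the fibred form $\Omega_c=c\sigma+\omega$,
whose holonomy is the constant loop. Let $C=\CP^1$ and
\[
\phi:C\to B,\qquad \phi(z)=z^d .
\]
The form $\phi^*\sigma$ vanishes exactly at the two poles of $C$.

\subsection{The local model}
Let $p:E\to C$ be the holomorphic bundle
\[
E=T^*C\oplus Q,\qquad Q=\OO(-b)\oplus\OO(-1)^{\oplus(n-2)},
\]
with constant curvature metrics on the summands. We identify $C$ with the zero
section. We have $H^0(C,E)=0$, and the space $\mathcal H\cong H^1(C,E)$ of
harmonic $E$-valued $(0,1)$-forms has complex dimension $b$.

Let $I_0$ be the complex structure of the total space. For $\eta\in\mathcal H$ put
\[
I_\eta w=I_0w+2i\,\eta(p_*w),
\]
where the last term is regarded as tangent to the fibre of $p$. If locally
$\delbar e=\eta$, then $z$ and $v+e(z)$ are $I_\eta$-holomorphic coordinates,
where $v$ is the fibre variable. The $I_\eta$-holomorphic sections of $E$ are the
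solutions of
\begin{equation}\label{eq.sections}
\delbar v+\eta=0 .
\end{equation}
Finally, let $\Lambda$ be the canonical holomorphic $2$-form of $T^*C$, pulled
back to $E$, and put
\[
\Omega_E=\operatorname{Re}\Lambda+i\partial\delbar|v|^2 .
\]

\begin{lemma}\label{lem.model}
\begin{enumerate}
\item The form $\Omega_E$ is symplectic and $C$ is isotropic. For $w\ne0$ we have
$\Omega_E(w,I_0w)\ge0$, with equality only if $w\in TC$.
\item For $0<|\eta|\le1$ there are $1$-forms $\mu_\eta$ such that
$\Omega_E+d\mu_\eta$ tames $I_\eta$, and $\mu_\eta\to0$ smoothly on compact
subsets of $E\setminus C$ as $\eta\to0$.
\item On a neighborhood $U$ of $C$ there are $I_\eta$-holomorphic submersions
$\pi_\eta:U\to B$, depending smoothly on small $\eta$, such that
$\pi_0|_C=\phi$ and $\Omega_E$ is fibred for $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split $w=w^h+w^v$ using the Chern connection. The form
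$i\partial\delbar|v|^2$ is block diagonal for this splitting, and
$\Lambda(w,I_0w)=0$. Since $E$ is negatively curved, there is $m>0$ with
\[
\Omega_E(w,I_0w)\ge m\bigl(|w^v|^2+|v|^2|w^h|^2\bigr).
\]
So a vector in the kernel of $\Omega_E$ lies in $TC$. But $\Omega_E$ pairs $TC$
nondegenerately with the summand $T^*C$. Both terms of $\Omega_E$ vanish on $TC$.

(2) Block diagonality and the formula for $I_\eta$ give a constant $k$ with
\[
\Omega_E(w,I_\eta w)\ge m|w^v|^2-k|\eta|\,|w^h|\bigl(|w^v|+|w^h|\bigr).
\]
Hence there is an area form $\rho$ on $C$ such that
\begin{equation}\label{eq.defect}
\Omega_E+|\eta|\,p^*\rho\quad\text{tames $I_\eta$ for }0<|\eta|\le1 .
\end{equation}
We shall dominate $p^*\rho$ by an exact form.

For a unit vector $\theta\in\mathcal H$, give $W_\theta=E\oplus\OO$ the operator
$(v,\lambda)\mapsto(\delbar v+\lambda\theta,\delbar\lambda)$. This is a nonsplit
extension of $\OO$ by $E$. A line subbundle of nonnegative degree cannot lie in
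$E$, so it would map isomorphically to $\OO$ and split the extension. Thus
$W_\theta$ is a sum of negative line bundles. It therefore has a Hermitian metric,
with squared norm $h$, for which $i\partial\delbar\log h$ is a K\"ahler form on
the bundle of lines $\mathbb P(W_\theta)$. By compactness,
$k'\,i\partial\delbar\log h\ge p^*\rho$ for some $k'$. The K\"ahler condition is
open in $\theta$. So finitely many metrics $h$ and one constant $k'$ serve for all
unit vectors $\theta$.

Write $\eta=r\theta$ with $r=|\eta|$. The map $v\mapsto[v:r]$ is a holomorphic
open embedding of $(E,I_\eta)$ into $\mathbb P(W_\theta)$. Put
\[
\mu_\eta=k'r\,d^c\log h(v,r),
\]
where $d^c$ is taken with respect to $I_\eta$ and $dd^c=i\partial\delbar$. Then
$d\mu_\eta\ge r\,p^*\rho$ on $I_\eta$-complex lines, so \eqref{eq.defect} gives
the taming property. On compact subsets of $E\setminus C$ the functions
$\log h(v,r)$ are bounded with all derivatives, uniformly in $r\le1$. So
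$\mu_\eta\to0$ there.

(3) Let $x,y$ be the homogeneous coordinates of $C$. Choose
$\ell\in H^0(C,Q^*\otimes\OO(d))$ nonzero at both poles, and extend it by zero on
$T^*C$. Since $H^1(C,\OO(d))=0$, we can solve $\delbar e_\eta=\ell(\eta)$ linearly
in $\eta$. Then $\ell(v)+e_\eta$ is an $I_\eta$-holomorphic section of
$p^*\OO(d)$. Near $C$ set
\[
\pi_\eta=[\,x^d+\ell(v)+e_\eta:y^d+\ell(v)+e_\eta\,].
\]
Along $C$, the differential $d\pi_0$ is nonzero on $TC$ away from the poles, and
nonzero on $Q$ at the poles. So these maps are submersions near $C$.

The bundle $V=\ker d\pi_0$ is $I_0$-complex, so by (1) a null vector of
$\Omega_E|_V$ lies in $TC$. Now $V\cap TC\neq0$ only at the poles, and there $V$
also contains $T^*C$. Hence $\Omega_E|_V$ is nondegenerate. The forms
$\Omega_E+\delta p^*\rho$, $\delta>0$, tame $I_0$ and so are fibred. Letting
$\delta\to0$ shows that the symplectic form $\Omega_E$ is positive on its
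horizontal planes.
\end{proof}

\subsection{Placing the model in $B\times M$}
We use Gromov's theorem on symplectic immersions \cite[\S3.4.2]{G2}, see also
\cite{EM}. Let $\rho_0$ be a symplectic form on a closed surface, and let
$\dim M\ge4$. If a map from the surface to $M$ pulls $[\omega]$ back to $[\rho_0]$
and is covered by a symplectic monomorphism of tangent bundles, then it is
homotopic to an immersion which pulls $\omega$ back to $\rho_0$. The monomorphism
always exists, because over a surface a complex bundle of rank at least two
contains every line bundle.

\begin{lemma}\label{lem.isotropic}
There is an immersion $g:C\to M$ in the class $-A$ such that
$g^*\omega=-c\,\phi^*\sigma$ and $(\phi,g):C\to X$ is an embedding.
\end{lemma}

\begin{proof}
Gromov's theorem gives an immersion $g$ in the class $-A$ with $-g^*\omega$
positive. After a $C^1$-small perturbation it has finitely many double points.
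Reparametrize $C$ so that the poles are not double points, and so that near each
pole $g(z)=(\bar z,0,\dots,0)$ in Darboux coordinates. Here $z$ is the standard
coordinate centred at that pole.

Near the pole, $c\,\phi^*\sigma=r(|z|^2)\,dA$, where $dA$ is the Euclidean area
form, $r(0)=0$, and $r(s)>0$ for $s>0$. Put $y(s)=\int_0^s(1-r)$. Let $\chi$ be a
nonincreasing cutoff function, equal to $1$ near $0$ and with very small support.
Replace $g$ near the pole by
\[
z\mapsto\Bigl(\bar z,\ \chi(s)\sqrt{y(s)/s}\;z,\ 0,\dots,0\Bigr),\qquad s=|z|^2 .
\]
This is a smooth immersion with no new double points, and
$-g^*\omega=(1-(\chi^2y)')\,dA$. On the support of $\chi$ we have
$(\chi^2y)'\le1-r$. So $-g^*\omega$ is positive away from the poles and equals
$c\,\phi^*\sigma$ near them.

Both forms have integral $cd=\omega(A)$. By Moser's argument, a diffeomorphism of
$C$ supported away from the poles makes them equal. A further area preserving
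diffeomorphism, supported away from the poles, arranges that the two preimages of
each double point have different images under $\phi$.
\end{proof}

\begin{lemma}\label{lem.implant}
After shrinking $U$, there are an embedding $\iota=(\pi_0,G):U\to X$ extending
$(\phi,g)$ and a form $\Omega'$ on $X$ with $\iota^*\Omega'=\Omega_E$. The segment
from $\Omega_c$ to $\Omega'$ consists of cohomologous fibred forms.
\end{lemma}

\begin{proof}
Along $C$ split $TE=V\oplus V^{\Omega_E}$, where $V=\ker d\pi_0$. On the second
summand $\Omega_E=R\,\pi_0^*\sigma$, for a positive function $R$ on $C$. Put
$\lambda=\sqrt{c/R}$, and let $q:TC\to V$ be the projection. Since $C$ is
isotropic, $q^*\Omega_E=-R\,\phi^*\sigma$. In particular $q$ is injective away from
the poles. It is also injective at the poles, where $TC\subset V$. Thus
\[
\lambda q:TC\to V\qquad\text{and}\qquad dg:TC\to g^*TM
\]
are monomorphisms which induce the same $2$-form on $C$.

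We claim that there is a symplectic isomorphism $\Psi:V\to g^*TM$ with
$\Psi\circ\lambda q=dg$. Near a pole, let $e_1,e_2$ be the images of a fixed frame
of $TC$ under either monomorphism. Their symplectic product $k$ vanishes at the
pole. Choose a local section $y_1$ whose products with $e_1$ and $e_2$ are $1$ and
$0$. Then $x_1=e_1$, $y_1$ and $x_2=e_2-ky_1$ extend to a symplectic frame
$x_1,y_1,x_2,y_2,\dots$. The function $k$ is the same for both monomorphisms, so
matching the two frames defines $\Psi$ near the poles.

On the remaining annulus the two images are symplectic subbundles, and we must
extend an isomorphism between their complements. These have rank $2n-2\ge2$. The
obstruction lies in $\pi_1Sp(2n-2)=\pi_1Sp(2n)=\Z$ and is the difference of the
Chern numbers of $V$ and $g^*TM$. It vanishes, because
\[
c_1(V)=2+\deg E-2d=-(b+n-2)-2d=-c_1(A).
\]
This proves the claim.

Extend $g$ to a map $G:U\to M$ whose differential along $C$ is $\lambda\Psi$ on
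$V$ and zero on $V^{\Omega_E}$. By the claim, this is consistent with $dg$. The
map $\iota=(\pi_0,G)$ is an embedding near $C$, and at the points of $C$
\begin{equation}\label{eq.conformal}
\iota^*\Omega_c=c\,\pi_0^*\sigma+\lambda^2\,\Omega_E|_V=\lambda^2\,\Omega_E .
\end{equation}
Both $\Omega_E$ and $\iota^*\Omega_c$ vanish on $TC$. So the radial homotopy
formula gives $\Omega_E-\iota^*\Omega_c=d\alpha$ with $|\alpha|=O(|v|)$.

For $\delta>0$ choose a cutoff function $\chi(|v|)$, equal to $1$ near $C$ and
supported in $|v|<\delta$, with $|v|\,|\chi'|\le\delta$. Set
$\Omega'=\Omega_c+\iota_*d(\chi\alpha)$. By \eqref{eq.conformal}, each form on the
segment from $\Omega_c$ to $\Omega'$ is pointwise within $O(\delta)$ of a positive
multiple of $\Omega_c$, with factor bounded away from zero. So these forms are
fibred for small $\delta$. Finally shrink $U$ into the set where $\chi=1$.
\end{proof}

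\subsection{Proof of Theorem \ref{thm.main}}
Identify $U$ with its image under $\iota$. Then $C\subset X$ has class $d[B]-A$,
which satisfies \eqref{eq.classes}. After shrinking $U$, extend $I_0$ to a fibred
almost complex structure $J_0$ on $X$ which is tamed by $\Omega'$ on
$X\setminus C$.

For small $\eta$ the maps $\iota_\eta=(\pi_\eta,G)$ are embeddings near $C$, and
the structures $(\iota_\eta)_*I_\eta$ are fibred and close to $J_0$. Patch them
with $J_0$ by a cutoff. We obtain a smooth family of fibred structures $J_\eta$ on
$X$ such that $\iota_\eta$ is $(I_\eta,J_\eta)$-holomorphic on a fixed
neighborhood $U'$ of $C$.

\smallskip
\emph{Step 1. For small $\eta\ne0$, the structure $J_\eta$ is tamed by a form in
the class $[\Omega_c]$.}

On $U'$ we have $\iota_\eta^*\Omega'=\Omega_E+d\nu_\eta$, where $\nu_\eta\to0$
smoothly. Fix a cutoff function $\chi$ supported in $U'$ and equal to $1$ near
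$C$, and consider
\[
\Omega'+(\iota_\eta)_*\,d\bigl(\chi(\mu_\eta-\nu_\eta)\bigr).
\]
On the neighborhood where $\chi=1$, this form corresponds to
$\Omega_E+d\mu_\eta$ and so tames $J_\eta$. The complement of that neighborhood
stays a definite distance from $C$. There the form converges uniformly to
$\Omega'$ by Lemma \ref{lem.model}(2), while $J_\eta\to J_0$. So it tames $J_\eta$
there too, for small $\eta$.

\smallskip
\emph{Step 2. The disc of loops.}

Let $D\subset\mathcal H$ be a closed ball about $0$ on which Step 1 applies. Let
$\kappa$ be a closed form on $X$, cohomologous to $\sigma$, which near $C$ is the
pullback by $p$ of an area form on $C$. By Lemma \ref{lem.model}(1), the form
$\Omega'+\epsilon\kappa$ tames $J_0$ for all small $\epsilon>0$. For $\eta\neq0$ we
may add $\epsilon\sigma$ to the form of Step 1. So every $J_\eta$, $\eta\in D$, is
tamed in the class $[\omega]+(c+\epsilon)[\sigma]$. If $\epsilon$ is small, then by
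Step 1 and compactness the $J_\eta$ with $\eta$ near $\partial D$ are also tamed in
the class $[\omega]+(c-\epsilon)[\sigma]$.

Taming is an open and convex condition. A partition of unity therefore gives a
smooth family $\Omega_\eta$ taming $J_\eta$, with
\[
[\Omega_\eta]=[\omega]+c(\eta)[\sigma],\qquad c(\eta)\le c+\epsilon,\qquad
c(\eta)=c-\epsilon\ \text{ on }\partial D,
\]
and with $\Omega_0=\Omega'+\epsilon\kappa$. These forms are fibred, and $\Omega_0$
is joined to $\Omega_c$, via $\Omega'$, by a path of fibred forms. All of them
restrict to the class $[\omega]$ on $X_o$. Moser's argument, along the path and
then over $D$, identifies $(X_o,\Omega_\eta)$ with $(M,\omega)$. By Lemma
\ref{lem.dictionary}, the holonomy is a map
\[
f:(D,\partial D)\to(\LL_0^{c+\epsilon},\LL_0^{c-\epsilon}).
\]

\smallskip
\emph{Step 3. The count.} We claim that
\begin{equation}\label{eq.count}
\GW_{c,d}(f)=\pm1,\qquad \GW_{c,d'}(f)=0\quad\text{for }d'\ne d .
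\end{equation}
The class $[\Omega_c]$ vanishes on all the classes being counted. By Step 1 they
have no $J_\eta$-holomorphic representatives for $\eta\neq0$. For $\eta=0$, the
form $\Omega'$ is nonnegative on complex lines and vanishes only on those tangent
to $C$. So a nonconstant stable map of zero area has image $C$, and its class is a
multiple of $[C]$. Since $c_1([C])=2-n-b<0$, the last condition in
\eqref{eq.classes} forces the multiple to be $1$.

The only curve to be counted is therefore the embedded sphere $C$, at $\eta=0$. By
\eqref{eq.sections}, the normal linearized operator of the family is
$(v,\eta)\mapsto\delbar v+\eta$. It is an isomorphism, since $H^0(C,E)=0$ and
$\mathcal H\cong H^1(C,E)$. This proves \eqref{eq.count}, and hence
$[f]\neq0$ in $H_{2b}(\LL_0,\LL_0^c;\Q)$. \qed

\subsection{Proof of Corollaries \ref{cor.dense} and \ref{cor.odd}}
In Corollary \ref{cor.dense}, write $c=k\omega(A)/d$ with positive integers $k,d$.
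Then $kc_1(A)>2d$. Apply Theorem \ref{thm.main} to $(mkA,md)$ for large $m$, with
$\epsilon<c'-c$. This gives nonzero classes in $H_*(\LL_0^{c'},\LL_0^c;\Q)$ whose
degrees tend to infinity with $m$.

The group $\omega(\pi_2(M))$ is finitely generated, so it meets $\Q\,\omega(A)$ in
a discrete set. Lemma \ref{lem.critical} now gives the assertion about critical
points. If $\omega$ and $c_1$ are independent, the image of $\pi_2(M)$ under
$(\omega,c_1)$ contains a lattice in $\mathbb R^2$. So we can choose $A$ with both
numbers positive and $\omega(A)/c_1(A)$ arbitrarily small.

Given a Hamiltonian circle action, let $A$ be the sphere swept out by a path from
the minimum to the maximum of its generating function $H$. With the appropriate
orientation, $\omega(A)=\max H-\min H$, and $c_1(A)$ is the sum of the absolute
values of the weights at the two ends. Both are positive. This proves Corollary
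\ref{cor.dense}.

For Corollary \ref{cor.odd}(1), let $A$ be $2k+1$ times the class of a line and
$d=3k+1$. Then $b=1$, and the levels $c_k=(2k+1)/(3k+1)$ decrease with $k$. By
Gromov's theorem \cite{G1}, $\LL_0\simeq\Omega SU(3)$, so $H_2(\LL_0;\Q)=\Q$.
Suppose that $H_1(\LL_0^{c_k};\Q)=0$. Then the class of Theorem \ref{thm.main}
lifts to $H_2(\LL_0^{c_k+\epsilon};\Q)$. It follows that the generator of
$H_2(\LL_0;\Q)$ comes from $\LL_0^{c_k+\epsilon}$ for every $\epsilon>0$, but not
from $\LL_0^{c_k}$. This can hold for at most one $k$.

For (2), let $d\ge2$ be any integer with $cd\in\Z$. The equations
\[
a_1+2a_2=cd,\qquad a_1+a_2=d+1
\]
define an integral class $A=(a_1,a_2)$ with $\omega(A)=cd$ and $b=2$. By
\eqref{eq.count}, the resulting classes in $H_4(\LL_0,\LL_0^c;\Q)$ are linearly
independent. The rational homotopy groups of $\Ham(M,\omega)$ are finite
dimensional \cite{Ab,AM}, and hence so is $H_4(\LL_0;\Q)$. The exact sequence of
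the pair gives the result. \qed

\subsection{Proof of Theorem \ref{thm.spectrum}}
Let $Y=B\times\CP^1$, and let $x,y\in H^2(Y)$ be the pullbacks of the point
classes of the two factors. Let $Z\subset Y$ be the graph of a map $\CP^1\to B$ of
degree $2$, so that $[Z]=x+2y$ and $Z^2=4$. Choose a surjection from $\OO_Y^2$ to
a line bundle of degree $5$ on $Z$. Its kernel $W$ is a rank two bundle with
$c_1(W)=-[Z]$ and $c_2(W)=5$. Dualizing gives
\[
0\to\OO_Y^2\to W^*\to N\to0,
\]
where $N$ is a line bundle on $Z$ of degree $4-5=-1$.

Let $X=\mathbb P(W)$ be the bundle of lines, and $\zeta=c_1(\OO(1))$. The two
sections of $W^*$ give two sections of $\OO(1)$. Near a point of $Z$ the map
$\OO_Y^2\to W^*$ has the form $\operatorname{diag}(1,z)$, where $z$ defines $Z$.
So these two sections cut out transversally a curve $C\cong Z$, on which
$\OO(1)\cong N$. Hence
\[
\zeta\cdot C=-1,\qquad x\cdot C=2,\qquad y\cdot C=1,
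\]
and the normal bundle of $C$ is $\OO(-1)^2$.

The classes $\zeta,x,y$ are nonnegative on every other irreducible curve. So
$\zeta+\tau x+\tau'y$ is nef when $\tau,\tau'\ge0$ and $2\tau+\tau'\ge1$. By
Kleiman's criterion, the class
\[
a_\tau=\zeta+\tau x+y/2
\]
is K\"ahler for $\tau>1/4$. Moreover $a_{1/4}$ vanishes on $C$ and is positive on
all other irreducible curves. Thus $C$ is the only stable curve in its class. It
is regular, so its Gromov--Witten invariant is $1$.

The map $X\to B$ is a holomorphic submersion, so its K\"ahler forms are fibred.
The map $Z\to\CP^1$ of degree $5$ defined by our surjection does not factor
through the double cover $Z\to B$. Hence $W$ restricts to $\OO(-1)^2$ on a general
fibre of $Y\to B$. We may assume that the fibre over $o$ is general. Then
$X_o=\CP^1\times\CP^1$, with $a_\tau$-areas $1$ and $3/2$, and Moser's argument
identifies it with $(M,\omega)$.

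From $\zeta^2=[Z]\zeta-5xy$ we compute $a_\tau^3=\frac12+9\tau$ and
$a_\tau^2x=3$. So the level of $a_\tau$ is $\tau+\frac1{18}$, and
\[
u=\zeta+y/2-x/18,\qquad u(C)=-11/18 .
\]
The holonomies of the K\"ahler forms lie in one component of $\LL$. Letting
$\tau\to1/4$ in Lemma \ref{lem.dictionary} gives $\inf L^+\le11/36$ on this
component. Conversely, let $\gamma$ lie in this component and let $c>L^+(\gamma)$.
A standard form for $\gamma$ of level $c$ is deformation equivalent to the
K\"ahler forms. So it is positive on $[C]$, that is, $c>11/36$.

Finally, $-u(S)\in\frac1{18}+\frac12\Z$ for every section $S$. By Lemma
\ref{lem.critical} the critical values on the component lie in this set. Its least
element exceeding $11/36$ is $5/9$. \qed

\section{Morse theory on $\Omega\Ham(S^2)$ and $\Omega SO(3)$}
Let $W\to B$ be a smooth complex bundle of rank two and degree $-e$, where
$e\in\{0,1\}$, and let $X=\mathbb P(W)$. Let $u$ be the coupling class with fibre
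area $1$. A section $S$ satisfies $S^2\equiv e \pmod 2$ and $u(S)=S^2/2$. Two
sections satisfy $S\cdot S'=(S^2+S'^2)/2$.

Let $\JJ$ be the space of fibred almost complex structures on $X$ which are
standard on the fibres. It is an affine Fr\'echet space. The structures induced by
holomorphic structures on $W$ form an affine subspace $\JJ^{\lin}$. Each
$J\in\JJ$ is tamed by a closed form: take one which is positive on the fibres and
add a large multiple of $\sigma$.

We use the following standard facts \cite{G1,HLS,MS}.
\begin{itemize}
\item Distinct $J$-holomorphic sections intersect nonnegatively. So at most one
has negative square.
\item If $m\ge-1$ and $m\equiv e\pmod 2$, then through any $m+1$ points there is a
stable $J$-curve in the section class of square $m$, because the corresponding
Gromov--Witten invariant is $1$. It consists of a section of square $m-2l$ and $l$
fibres, counted with multiplicity.
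\item A $J$-holomorphic section of nonnegative square is regular. The evaluation
map of the family of nearby holomorphic sections is a submersion to $X$.
\end{itemize}

Define the \emph{type} $k(J)$ to be $-S^2$ if there is a $J$-holomorphic section
$S$ of negative square, and $0$ otherwise. The second fact, with $m=-1$, shows
that $k(J)\equiv e\pmod 2$ also when $e=1$. Write $\JJ_k$ and $\JJ_{\le k}$ for
the structures of type $k$ and of type at most $k$. By Gromov compactness
$\JJ_{\le k}$ is open.

\subsection{Taming forms}
\begin{lemma}\label{lem.taming}
Let $c>0$. A structure $J\in\JJ$ is tamed by a closed form in the class
$u+c[\sigma]$ if and only if $k(J)<2c$.
\end{lemma}

\begin{proof}
Put $k=k(J)$. A negative section has area $c-k/2$, which proves necessity.

For the converse, choose $k+1$ points in distinct fibres and not on the negative
section. Take a stable curve of square $k$ through them, consisting of a section
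$S$ and $l$ fibres. If $S$ were the negative section, then $l\ge k+1$ and
$S^2\le-k-2$, which is absurd. Hence $0\le S^2\le k$.

Average the currents of integration over the holomorphic sections near $S$, using
a smooth compactly supported probability density. The evaluation map is a
submersion, so the average is a smooth closed $2$-form $\nu$. It is a positive
$(1,1)$-current, so $\nu(w,Jw)\ge0$. Its class is Poincar\'e dual to $S$ and so
has level $S^2/2<c$. Let $\Omega$ be any closed form taming $J$, with fibre area
$1$. For small $\delta>0$ the form $(1-\delta)\nu+\delta\Omega$ tames $J$ and has
level less than $c$. Add a positive multiple of $\sigma$.
\end{proof}

For $J\in\JJ^{\lin}$, call a K\"ahler form in the class $u+c[\sigma]$ \emph{round}
if it has constant curvature on each fibre. A Hermitian metric on $W$, with
squared norm $h$, gives a form in this class,
\[
\Omega_h=\frac{i}{2\pi}\partial\delbar\log h+\Bigl(c-\frac e2\Bigr)\sigma .
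\]
Every round form is some $\Omega_h$, with $h$ unique up to a constant. To see
this, first choose $h$ to give the correct forms on the fibres. The difference is
then $i\partial\delbar$ of a function which is constant on the fibres, and this
function can be absorbed in $h$. The connection of $\Omega_h$ is induced by the
Chern connection of $h$. So the holonomy of a round form consists of isometries.

\begin{lemma}\label{lem.round}
If $J\in\JJ^{\lin}$ and $k(J)<2c$, the metrics $h$ for which $\Omega_h$ is
K\"ahler form a nonempty convex set.
\end{lemma}

\begin{proof}
Locally on $B$, the condition says that $\log(he^\varphi)$ is strictly
plurisubharmonic transversally to the lines in $W$, for a fixed potential
$\varphi$. This condition is preserved by sums of metrics. For existence, write
$W=\OO(a)\oplus\OO(a-k)$ with $k=k(J)$ and $a=(k-e)/2$, and take the sum of
constant curvature metrics. The resulting form is K\"ahler because $a<c-e/2$.
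\end{proof}

\subsection{Comparison with linear structures}
\begin{lemma}\label{lem.linear}
For $k\ge0$ with $k\equiv e\pmod 2$, the inclusion
$\JJ^{\lin}_{\le k}\hookrightarrow\JJ_{\le k}$ is a weak equivalence.
\end{lemma}

\begin{proof}
If $k=0$, the holomorphic sections of square zero form a smooth foliation
transverse to the fibres, depending continuously on $J$ \cite{G1}. Conversely,
such a foliation determines a structure of type $0$. This identifies $\JJ_0$ with
the space of smooth based maps $B\to\operatorname{Diff}^+(S^2)$, and
$\JJ_0^{\lin}$ with the space of those with values in $PSL_2(\mathbb C)$. The
lemma then follows from Smale's theorem \cite{Sm}.

For $k\ge1$ we first describe the strata $\JJ_j$ with $j\ge2$. The negative
section depends continuously on $J\in\JJ_j$, by Gromov compactness and
uniqueness. Taking this section maps both $\JJ_j$ and $\JJ_j^{\lin}$ to the space
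of smooth sections of square $-j$. These maps are locally trivial, by the action
of the smooth automorphisms of $W$, and their fibres are nonempty affine spaces.
Hence
\begin{equation}\label{eq.strata}
\JJ_j^{\lin}\hookrightarrow\JJ_j\quad\text{is a weak equivalence.}
\end{equation}

Fix $J_0\in\JJ_j$, with negative section $S_0$. The linearized Cauchy--Riemann
operator of $S_0$ acts on a line bundle of degree $-j$. So it is injective, with
cokernel of real dimension $2j-2$. Every vertical $(0,1)$-form along $S_0$ is
induced by an element of $\Omega^{0,1}(B,\mathfrak{sl}(W))$, which is the model
space of $\JJ^{\lin}$. Choose a subspace $T$ of this model space mapping
isomorphically onto the cokernel.

By the implicit function theorem, for each $J$ near $J_0$ there is a unique small
$r(J)\in T$ such that $J-r(J)$ has a holomorphic section near $S_0$. The map $r$
is continuous, and uniqueness gives $r(J+r')=r(J)+r'$ for small $r'\in T$. Near
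$J_0$ we have $\JJ_j=\{r=0\}$. Consequently
\[
J\mapsto(J-r(J),\,r(J))
\]
identifies $(\JJ,\JJ_j)$ locally with $(\JJ_j\times T,\JJ_j\times0)$. If $J_0$ is
linear, this chart restricts to a chart of the same kind for
$(\JJ^{\lin},\JJ_j^{\lin})$.

These spaces are metrizable and locally contractible, and $\JJ_j$ is closed in
$\JJ_{\le j}$. The charts therefore give compatible Thom isomorphisms, with
coefficients twisted by the normal orientation system (see \cite{Br}). By
\eqref{eq.strata}, the inclusion
\[
(\JJ^{\lin}_{\le j},\JJ^{\lin}_{\le j-2})\hookrightarrow(\JJ_{\le j},\JJ_{\le j-2})
\]
is an isomorphism on cohomology over every field, and hence on integral homology.
By induction on $j$ and passage to the union, the same holds in homology for
$(\JJ^{\lin},\JJ^{\lin}_{\le k})\hookrightarrow(\JJ,\JJ_{\le k})$. Since
$\JJ^{\lin}$ and $\JJ$ are contractible, the inclusion in the lemma is a homology
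equivalence.

The strata which have been removed have $j\ge3$, and so have codimension at least
$4$. By general position in the above charts, $\JJ^{\lin}_{\le k}$ and
$\JJ_{\le k}$ are simply connected. Whitehead's theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sphere}}
Let $\gamma_p$ be a family in $\LL^c$ parametrized by a disc $D$ of any dimension,
with $\gamma_p\in\Omega SO(3)$ for $p\in\partial D$. We must deform it inside
$\LL^c$, relative to $\partial D$, into $\Omega SO(3)$.

Take the standard forms $\Omega_p$ of level $c$ constructed in the proof of Lemma
\ref{lem.dictionary}(1). For $p\in\partial D$ their connections are
$SO(3)$-connections. Choose complex structures on the fibres of the bundles
$X_{\gamma_p}$ which are standard for $p\in\partial D$. This is a contractible
choice. By uniformization we obtain a $PSL_2(\mathbb C)$-bundle over $D\times B$,
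which we identify with $D\times\mathbb P(W)$.

Let $J_p\in\JJ$ be the structure which preserves the horizontal planes of
$\Omega_p$. It is tamed by $\Omega_p$. For $p\in\partial D$ it is linear and
$\Omega_p$ is round. By Lemma \ref{lem.taming} we have a map
\[
(D,\partial D)\to(\JJ_{\le k},\JJ^{\lin}_{\le k}),
\]
where $k$ is the largest integer less than $2c$ with $k\equiv e\pmod 2$. Lemma
\ref{lem.linear} gives a homotopy $J_{p,r}$, $0\le r\le1$, in $\JJ_{\le k}$. It is
constant on $\partial D$, starts at $J_p$ and ends in $\JJ^{\lin}_{\le k}$.

We now choose forms $\Omega_{p,r}$ of level $c$ taming $J_{p,r}$. Take $\Omega_p$
if $r=0$ or $p\in\partial D$. Extend over $r=1$ by round forms, using Lemma
\ref{lem.round}. Then extend over the rest of $D\times[0,1]$, using Lemma
\ref{lem.taming}. Both extensions are made by a partition of unity, since the
conditions are open and convex. Moser's argument extends the given
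identifications of $X_o$ with $(S^2,\omega)$ from
$D\times0\cup\partial D\times[0,1]$ to $D\times[0,1]$.

By Lemma \ref{lem.dictionary}, the holonomies of the $\Omega_{p,r}$ form a
homotopy of $\gamma_p$ in $\LL^c$, relative to $\partial D$. At $r=1$ they are
loops of isometries of a round metric. Hence they can be written as
$m_p^{-1}\gamma_p'm_p$, with continuous families $\gamma'_p\in\Omega SO(3)$ and
$m_p\in\Ham(S^2)$, where $m_p\in SO(3)$ for $p\in\partial D$. By the theorems of
Smale and Moser, $m_p$ deforms into $SO(3)$ relative to $\partial D$. Conjugation
preserves $L^+$, so this completes the deformation. \qed

\end{document}
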